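\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand\PP{\mathbb P}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\BB{\mathbb B}
\newcommand\FF{\mathbb F}
\renewcommand\O{\mathcal O}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\title{Sasakian manifolds with no extremal metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  In each odd dimension at least five we construct closed Sasakian
  manifolds whose homotopy type excludes extremal Sasaki metrics,
  whatever the contact structure, CR structure and Reeb field.  We also
  find simply connected symplectic four-manifolds which have compatible
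  K\"ahler metrics, none of them extremal.
\end{abstract}

\maketitle

\section{Introduction}

Extremal Sasaki metrics were introduced by Boyer-Galicki-Simanca
\cite{BGS1} as canonical metrics for Sasakian geometry.  They include
the Sasaki metrics of constant scalar curvature, and are the odd
dimensional counterpart of Calabi's extremal K\"ahler metrics.  The
weakest form of the existence problem asks whether a closed manifold
that has a Sasaki metric must have an extremal one, when every part of
the structure is allowed to change.

The evidence in low dimensions is favourable.  Every closed Sasakian
three-manifold carries a Sasaki metric of constant scalar curvature
\cite{Bel,Gei}, and Shu \cite{Shu} has proved that every compact
K\"ahler surface can be deformed to one with an extremal metric.  In the
other direction, Boyer-van Coevering \cite{BvC} found Sasaki cones of
dimension greater than one which contain no extremal metric (see also
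\cite{BHLT}).  Their obstruction belongs to a chosen complex cone, and
not to the manifold: some of the examples live on standard spheres.

At the level of the manifold, the question is raised for positive
Sasakian manifolds in \cite[Question 6.1]{BGS2}, and for those of
negative type the existence problem is recorded as open in \cite{Boy}.
As far as we know, no Sasakian manifold of any type has been shown to
admit no extremal Sasaki metric at all.  We show that such manifolds
exist in every dimension where this is possible.
\medskip

{\bf Theorem \ref{thm:main}. }{\it For each $n\ge 2$ there are
  infinitely many homotopy types of closed Sasakian manifolds $M$ of
  dimension $2n+1$ with the following property: no closed manifold
  homotopy equivalent to $M$, or to a finite cover of $M$, admits an
  extremal Sasaki metric.}
\medskip

These manifolds are aspherical and of negative type.  So the theorem
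settles the general question and the negative case, but it says nothing
about the positive case of \cite{BGS2}.

There is a parallel problem in even dimensions.  In the moment map
description of scalar curvature \cite{Don97} one fixes a symplectic form
and varies the complex structure, and one may hope that instability can
always be removed by a better choice of the latter.  This fails even
without a fundamental group.
\medskip

{\bf Theorem \ref{thm:symplectic}. }{\it For each $m\ge 4$ the simply
  connected elliptic surface $E(m)$ has an integral symplectic form
  which admits compatible K\"ahler metrics, but no compatible extremal
  K\"ahler metric.}
\medskip

Both results use the slope stability of Ross-Thomas \cite{RT1,RT2}.  The
technique of destabilising a surface by a curve of negative
self-intersection, for a polarisation near the boundary of the ample
cone, is due to Ross \cite{Ross}, and Panov-Ross \cite{PR} extended it
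to all exceptional divisors of arithmetic genus at least two.  Those
papers treat one complex structure at a time.  We need a destabilising
divisor which no change of structure can remove.

For the first theorem $M$ is a circle bundle over a ball quotient $X$
that contains a totally geodesic divisor.  In Section \ref{sec:bundles}
we combine an argument of Conner-Raymond \cite{CR} with Siu's rigidity
theorem \cite{Siu} to show that every Sasakian structure in the homotopy
type of $M$ is regular with quotient $X$, and that its K\"ahler class is
determined up to scale.  In Section \ref{sec:ball} we choose the Euler
class so that the divisor destabilises.  The surfaces in the second
theorem are far from rigid, and in Section \ref{sec:elliptic} the
divisor is supplied instead by the Riemann-Roch theorem.
\smallskip

{\bf Notation } Manifolds are smooth and connected, but divisors may be
disconnected.  A polarisation is an ample $\QQ$-divisor.  We use the same
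letter for a divisor, its line bundle and its cohomology class, and write
$\equiv$ for numerical equivalence.  The canonical class is $K$, the
scalar curvature of a K\"ahler metric is $S$ and its average is $\bar S$.
We abbreviate constant scalar curvature K\"ahler to cscK.

\section{Slopes of divisors}\label{sec:slope}

Let $(X,L)$ be a smooth polarised variety of dimension $n$ and $Z$ a
non-zero effective divisor, which may be reducible or non-reduced.  Put
\[
  a_0(x)=\frac{(L-xZ)^n}{n!},\qquad
  a_1(x)=-\frac{K.(L-xZ)^{n-1}}{2(n-1)!},
\]
and $\tilde a_i(x)=a_i(0)-a_i(x)$.  If $c>0$ is rational and $L-cZ$ is
ample, the slopes of \cite{RT1,RT2} are
\begin{equation}\label{eq:slopes}
  \mu(X,L)=\frac{a_1(0)}{a_0(0)},\qquad
  \mu_c(\O_Z,L)=
  \frac{\int_0^c\big(\tilde a_1(x)+\frac12\tilde a_0'(x)\big)\,dx}
       {\int_0^c\tilde a_0(x)\,dx}.
\end{equation}
The last denominator is positive, because $\tilde a_0(0)=0$ and
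$\tilde a_0'>0$ on $[0,c]$.  When $n=2$ these become
\begin{equation}\label{eq:surface}
  \mu(X,L)=-\frac{K.L}{L^2},\qquad
  \mu_c(\O_Z,L)=\frac{3\big(2L.Z-c(K.Z+Z^2)\big)}{2c\,(3L.Z-cZ^2)}.
\end{equation}

\begin{defn}
  The divisor $Z$ {\bf destabilises} $(X,L)$ if there is a rational
  $c>0$ such that $L-cZ$ is ample and $\mu_c(\O_Z,L)<\mu(X,L)$.
\end{defn}

This condition depends only on the ray spanned by the numerical class of
$L$.

\begin{thm}[Ross-Thomas, Donaldson]\label{thm:obstruction}
  Suppose that $Z$ destabilises $(X,L)$.  Then $(X,L)$ is not
  K-semistable, and
  \[
    \inf_\omega\int_X (S-\bar S)^2\,\omega^n>0,
  \]
  where $\omega$ runs over the K\"ahler forms in $c_1(L)$.  In
  particular none of them is cscK.
\end{thm}
\begin{proof}
  The deformation to the normal cone of $Z$ is a test configuration
  violating K-semistability \cite[Theorem 4.18]{RT2}.  By the main
  theorem of \cite{Don05}, such a configuration gives a positive lower
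  bound for the integral.
\end{proof}

\subsection*{Extremal metrics}

A K\"ahler metric is extremal if the $(1,0)$-part of the gradient of $S$
is holomorphic.  On a manifold without non-zero holomorphic vector
fields this is the same as being cscK.

We use the following facts about a Sasakian manifold $N$ of dimension
$2n+1$, for which see \cite{BG,BGS1}.  It has a contact form, so is
oriented, and its Reeb field is a nowhere vanishing Killing field.  The
structure is called regular if the Reeb field generates a free circle
action.  In that case $Y=N/S^1$ is K\"ahler, its K\"ahler class is a
non-zero real multiple of the Euler class of $N\to Y$, and $N$ has
scalar curvature $S-2n$.  The Sasaki metric is extremal precisely when
the metric on $Y$ is.  Conversely, if $L$ is an ample line bundle on $X$
then each K\"ahler metric in $c_1(L)$ is, up to scale, the quotient of a
regular Sasakian structure on the circle bundle $M(L)$ of $L$.  This
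structure is of negative type when $K$ is ample.

\section{Sasakian structures on circle bundles}\label{sec:bundles}

By a {\bf ball quotient} we mean a manifold $X=\BB^n/\Lambda$, where
$n\ge 2$ and $\Lambda\subset PU(n,1)$ is a torsion-free cocompact
lattice.  The group $\Lambda$ has trivial centre.  The canonical class
of $X$ is ample, there are no non-zero holomorphic vector fields, and the
complex hyperbolic metric has finite isometry group.

\begin{thm}[Siu, Mostow]\label{thm:siu}
  Let $X$ be a ball quotient and $Y$ a compact K\"ahler manifold.  Any
  homotopy equivalence $Y\to X$ is homotopic to a diffeomorphism which
  is either holomorphic or antiholomorphic.
\end{thm}
\begin{proof}
  By \cite{Siu}, $Y$ is biholomorphic to $X$ or to its conjugate.  By
  \cite{Mos} a homotopy self-equivalence of $X$ is homotopic to an
  isometry, and an isometry of the ball is holomorphic or
  antiholomorphic.
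\end{proof}

Fix an ample line bundle $L$ on $X$.  Then $M(L)$ is aspherical, and its
fundamental group is a central extension
\begin{equation}\label{eq:extension}
  1\to\ZZ\to\Gamma\to\Lambda\to 1.
\end{equation}
The class of this extension in $H^2(\Lambda;\ZZ)=H^2(X;\ZZ)$ is the Euler
class $c_1(L)$, up to a sign which depends on the choice of a generator
$z$ of the kernel.  Since $\Lambda$ has trivial centre, $z$ generates
the whole centre of $\Gamma$.

To control the Reeb field we use a lemma from the theory of group actions
on aspherical manifolds \cite{CR}, \cite[Chapter 3]{LR}.  We include its
short proof.

\begin{lem}[Conner-Raymond]\label{lem:periodic}
  Let $N$ be a closed oriented aspherical manifold.  A diffeomorphism
  $h$ of the universal cover $\widetilde N$ which has finite order and
  commutes with all deck transformations is the identity.
\end{lem}
\begin{proof}
  If not, then after taking a power we may assume that $h$ has prime
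  order $p$.  As $\widetilde N$ is contractible, Smith's theorem
  \cite[Chapter III]{Bre} says that the fixed set $F$ of $h$ has the
  $\FF_p$-homology of a point.  It is a closed submanifold on which
  $\pi=\pi_1(N)$ acts freely, so the spectral sequence of the covering
  $F\to F/\pi$ gives
  \[
    H_*(F/\pi;\FF_p)\cong H_*(\pi;\FF_p)\cong H_*(N;\FF_p).
  \]
  The right hand side is non-zero in degree $\dim N$.  Hence $F$ has the
  same dimension as $\widetilde N$, and so equals $\widetilde N$, which
  is a contradiction.
\end{proof}

\begin{prop}\label{prop:regular}
  Let $N$ be a closed manifold homotopy equivalent to $M(L)$.  Then every
  Sasakian structure on $N$ is regular, and a Reeb orbit generates the
  centre of $\pi_1(N)$.
\end{prop}
\begin{proof}
  Identify the group of deck transformations of $\widetilde N$ with
  $\Gamma$.  The closure of the Reeb flow in the isometry group of $N$ is
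  a torus $T=\mathfrak t/\mathfrak t_\ZZ$ of positive dimension.  The
  vector fields in $\mathfrak t$ lift to $\widetilde N$, and generate an
  action $v\mapsto\phi_v$ of the additive group $\mathfrak t$ which
  commutes with $\Gamma$.  As $T$ acts effectively on $N$, the map
  $\phi_v$ is a deck transformation exactly when $v\in\mathfrak t_\ZZ$,
  and it is then central.  So we have a homomorphism
  \[
    \phi\colon\mathfrak t_\ZZ\to\langle z\rangle\cong\ZZ.
  \]
  For $v\in\mathfrak t$ and integers $j$ and $r\ge1$, Lemma
  \ref{lem:periodic} applied to $z^{-j}\phi_v$ gives
  \begin{equation}\label{eq:roots}
    \phi_{rv}=z^{rj}\quad\Longrightarrow\quad\phi_v=z^j
    \quad\Longrightarrow\quad v\in\mathfrak t_\ZZ.
  \end{equation}

  If $v\in\mathfrak t_\ZZ$ and $\phi_v=1$, then \eqref{eq:roots} shows
  that $v/r\in\mathfrak t_\ZZ$ for all $r$, so $v=0$.  Thus
  $\mathfrak t_\ZZ$ has rank one, and $T$ is the circle generated by the
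  Reeb field.  Choose a generator $v_0$ with $\phi_{v_0}=z^k$ and
  $k\ge 1$.  Using \eqref{eq:roots} again we get
  $v_0/k\in\mathfrak t_\ZZ$, so $k=1$.

  It remains to see that $T$ acts freely.  Its stabilisers are finite
  since the Reeb field has no zeros.  Suppose that the image of
  $v=(a/b)v_0$ fixes a point of $N$, where $a$ and $b\ge1$ are integers.
  Then $\phi_v(x)=\gamma x$ for some $x\in\widetilde N$ and
  $\gamma\in\Gamma$.  Iterating, $z^ax=\gamma^bx$, and hence
  $z^a=\gamma^b$.  As $\Lambda$ is torsion-free, $\gamma=z^j$ for some
  $j$.  Therefore $a=jb$ and $v\in\mathfrak t_\ZZ$.
\end{proof}

\begin{thm}\label{thm:rigid}
  Let $L$ be an ample line bundle on a ball quotient $X$, and $N$ a
  closed Sasakian manifold homotopy equivalent to $M(L)$.  Then $N/S^1$
  is holomorphically or antiholomorphically isometric to $X$ with a
  K\"ahler metric whose class is a positive multiple of $c_1(L)$.
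\end{thm}
\begin{proof}
  By Proposition \ref{prop:regular}, $N$ is a principal circle bundle
  over a compact K\"ahler manifold $Y$, and the fundamental group of the
  fibre maps isomorphically to the centre of $\pi_1(N)$.  The homotopy
  sequence of the bundle shows that $Y$ is aspherical, and that
  $\pi_1(Y)$ is the quotient of $\pi_1(N)$ by its centre.

  An isomorphism $\pi_1(N)\to\Gamma$ preserves centres, so it identifies
  this central extension with \eqref{eq:extension}.  The induced
  isomorphism $\pi_1(Y)\to\Lambda$ is realised by a homotopy equivalence
  $f\colon Y\to X$.  Comparing the classes of the two extensions,
  \begin{equation}\label{eq:euler}
    f^*c_1(L)=\pm e,
  \end{equation}
  where $e$ is the Euler class of $N\to Y$.

  By Theorem \ref{thm:siu} we can take $f$ to be a holomorphic or
  antiholomorphic diffeomorphism.  In either case it carries the metric
  of $Y$ to a K\"ahler metric on $X$, and by \eqref{eq:euler} the class
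  of this metric is a real multiple of $c_1(L)$.  The multiple is
  positive because $L$ is ample.
\end{proof}

\begin{cor}\label{cor:criterion}
  For an ample line bundle $L$ on a ball quotient $X$ the following are
  equivalent.
  \begin{enumerate}
  \item Some closed manifold homotopy equivalent to $M(L)$ has an
    extremal Sasaki metric.
  \item There is a cscK metric in $c_1(L)$.
  \item $M(L)$ has a Sasaki metric of constant scalar curvature.
  \end{enumerate}
\end{cor}
\begin{proof}
  Being extremal is unaffected by rescaling the metric or conjugating
  the complex structure.  So (1) and Theorem \ref{thm:rigid} give an
  extremal metric in $c_1(L)$, which is cscK since $X$ has no non-zero
  holomorphic vector fields.  The implications
  (2)$\Rightarrow$(3)$\Rightarrow$(1) were recalled in Section
  \ref{sec:slope}.
\end{proof}

\section{Unstable ball quotients}\label{sec:ball}

We now look for line bundles to which the corollary applies.  The
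following construction of the base is well known.

\begin{lem}\label{lem:exist}
  For every $n\ge2$ there is a ball quotient of dimension $n$ containing
  a non-empty smooth totally geodesic divisor.
\end{lem}
\begin{proof}
  Let $R$ be the ring of integers of $\QQ(\sqrt2,i)$, and let
  $G\subset GL_{n+1}(R)$ be the group preserving the Hermitian form
  \[
    -\sqrt2\,|z_0|^2+|z_1|^2+\dots+|z_n|^2.
  \]
  Replacing $\sqrt2$ by $-\sqrt2$ makes the form definite, so $G$ is a
  cocompact lattice in $U(n,1)$ \cite{BHC}.  Its principal congruence
  subgroup $\Lambda$ of level $3$ is normal and torsion-free.  Thus
  $\Lambda$ acts freely on $\BB^n$, and $X=\BB^n/\Lambda$ is a ball
  quotient.

  The reflection $z_1\mapsto-z_1$ belongs to $G$, so it descends to a
  holomorphic isometry of $X$.  This is not the identity, since the
  reflection has fixed points in $\BB^n$ and $\Lambda$ acts freely.  The
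  components of its fixed locus are smooth, complex and totally geodesic.
  The one containing the image of $\{z_1=0\}$ is a divisor.
\end{proof}

Let $D$ be any such divisor in a ball quotient $X$.  With the metric
$\omega$ normalised to have holomorphic sectional curvature $-1$, the
Ricci forms of $X$ and $D$ are $-\frac{n+1}2\omega$ and
$-\frac n2\omega|_D$.  Hence $K_D\equiv\frac n{n+1}K|_D$, and by
adjunction
\begin{equation}\label{eq:normal}
  D|_D\equiv-\frac1{n+1}K|_D.
\end{equation}
For rational $s$ set
\[
  L_s=K+(n+1-s)D.
\]
In particular $L_{n+1}=K$ and $L_s-xD=L_{s+x}$.

\begin{lem}\label{lem:numbers}
  The class $L_s$ is ample for $0<s\le n+1$.  Moreover there are
  constants $V$ and $d>0$ such that for all $s$,
  \[
    L_s^n=V-ds^n,\qquad K.L_s^{n-1}=V-(n+1)ds^{n-1}.
  \]
\end{lem}
\begin{proof}
  By \eqref{eq:normal}, $L_0|_D\equiv0$.  If $C$ is an irreducible curve
  not contained in $D$ then $L_0.C\ge K.C>0$.  So $L_0$ is nef, and
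  \[
    L_s=\frac s{n+1}K+\Big(1-\frac s{n+1}\Big)L_0
  \]
  is ample in the stated range.  Put $V=L_0^n$ and
  $d=-(-D)^n=(-D|_D)^{n-1}$, which is positive by \eqref{eq:normal}.
  Since $L_0^i.D^{n-i}=0$ for $0<i<n$, the formulae follow on expanding
  $L_s=L_0-sD$ and $K=L_0-(n+1)D$.
\end{proof}

When $n=2$, the fact that $D$ destabilises some polarisation is a case of
\cite[Theorem 1.1]{PR}.  The next calculation works in all dimensions,
and gives a range that is independent of $X$ and $D$.

\begin{prop}\label{prop:unstable}
  Suppose that $s$ is rational, $0<s<n$ and
  \begin{equation}\label{eq:range}
    s^{n-1}(n+1-s)^2<n^{n-1}.
  \end{equation}
  Then $D$ destabilises $(X,L_s)$.  This applies in particular whenever
  $0<s\le\frac14$.
\end{prop}
\begin{proof}
  We compare both slopes with $-n/2$.  As $(n+1)s^{n-1}>s^n$, Lemma
  \ref{lem:numbers} gives
  \begin{equation}\label{eq:slopeX}
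    \mu(X,L_s)=-\frac n2\cdot\frac{V-(n+1)ds^{n-1}}{V-ds^n}>-\frac n2.
  \end{equation}

  Take $c=n-s$, so that $L_s-cD=L_n$ is ample.  Writing $y=s+x$ we have
  \[
    \tilde a_0(x)=\frac{d(y^n-s^n)}{n!},\qquad
    \tilde a_1(x)=-\frac{(n+1)d(y^{n-1}-s^{n-1})}{2(n-1)!},
  \]
  and therefore
  \[
    \tilde a_1+\frac12\tilde a_0'+\frac n2\tilde a_0
    =\frac d{2(n-1)!}\big(y^n-ny^{n-1}+(n+1-s)s^{n-1}\big).
  \]
  By \eqref{eq:slopes}, $\mu_c(\O_D,L_s)+\frac n2$ has the same sign as
  \begin{align*}
    \int_s^n\big(y^n&-ny^{n-1}+(n+1-s)s^{n-1}\big)\,dy\\
    &=-\frac{n^n}{n+1}+s^n-\frac{s^{n+1}}{n+1}+(n-s)(n+1-s)s^{n-1}\\
    &=\frac n{n+1}\big(s^{n-1}(n+1-s)^2-n^{n-1}\big).
  \end{align*}
  This is negative by \eqref{eq:range}.  Together with \eqref{eq:slopeX}
  it shows that $D$ destabilises.

  Finally let $0<s\le\frac14$.  If $n=2$ then $s(3-s)^2$ is increasing on
  $[0,1]$, so is at most $\frac{121}{64}<2$.  If $n\ge3$ then the left
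  hand side of \eqref{eq:range} is at most $(n+1)^2/4^{n-1}\le1$.
\end{proof}

\begin{thm}\label{thm:main}
  For each $n\ge 2$ there are infinitely many homotopy types of closed
  Sasakian manifolds $M$ of dimension $2n+1$ with the following property:
  no closed manifold homotopy equivalent to $M$, or to a finite cover of
  $M$, admits an extremal Sasaki metric.
\end{thm}
\begin{proof}
  Take $X$ and $D$ from Lemma \ref{lem:exist}.  Let $L$ be a line bundle
  which is numerically a positive multiple of $L_s$ for some rational
  $0<s\le\frac14$, for instance
  \[
    L=4K+(4n+3)D.
  \]
  Then $L$ is ample, so $M=M(L)$ is Sasakian.  By Proposition
  \ref{prop:unstable} and Theorem \ref{thm:obstruction} there is no cscK
  metric in $c_1(L)$.  Corollary \ref{cor:criterion} now excludes
  extremal Sasaki metrics on every closed manifold homotopy equivalent to
  $M$.

  Next let $M'\to M$ be the cover given by a subgroup
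  $\Gamma'\subset\Gamma$ of finite index.  Write
  $\Gamma'\cap\langle z\rangle=\langle z^k\rangle$ with $k\ge1$, and let
  $p\colon X'\to X$ be the cover given by the image of $\Gamma'$ in
  $\Lambda$.  Then $M'$ is a circle bundle over $X'$ whose Euler class
  $e'$ satisfies $ke'=p^*c_1(L)$.  So $e'$ has type $(1,1)$, and
  $M'=M(L')$ for a line bundle $L'$ with $kL'\equiv p^*L$.  As $p$ is
  \'etale, $p^*K$ is the canonical class of $X'$ and $p^{-1}(D)$ is
  smooth and totally geodesic.  Hence the previous paragraph applies to
  $M'$.

  Lastly, suppose that $L$ and $L''$ are two of our line bundles on $X$
  and that $M(L)$ and $M(L'')$ are homotopy equivalent.  The argument for
  \eqref{eq:euler}, with Mostow's theorem, gives an isometry of $X$ taking
  $c_1(L)$ to $\pm c_1(L'')$.  There are only finitely many isometries,
  so varying $s$ produces infinitely many homotopy types.
\end{proof}

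\begin{rmk}
  On these manifolds the scalar curvature cannot even be made nearly
  constant.  We have $\bar S<0$ because $K$ is ample, and the ratio
  $\int(S-\bar S)^2/\int\bar S^2$ is invariant under scaling.  So by
  Theorems \ref{thm:obstruction} and \ref{thm:rigid} this ratio is bounded
  away from zero, uniformly over the quotient metrics of all Sasakian
  structures in the homotopy type of $M$.
\end{rmk}

\begin{rmk}
  The choice of Euler class is essential.  The class $L_{n+1}=K$ contains
  the complex hyperbolic metric, so by the openness theorem of
  LeBrun-Simanca \cite{LS} the classes $L_s$ with $s$ close to $n+1$
  contain cscK metrics.  The corresponding circle bundles over the same
  $X$ do have Sasaki metrics of constant scalar curvature.
\end{rmk}

\section{Symplectic forms on elliptic surfaces}\label{sec:elliptic}

A K\"ahler metric is compatible with a symplectic form $\omega$ if its
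K\"ahler form is $\omega$.  If $\omega$ is a K\"ahler form on a ball
quotient in one of the classes of Proposition \ref{prop:unstable}, then
Theorem \ref{thm:siu}, applied to the identity map, already shows that no
compatible K\"ahler metric is extremal.  To get simply connected examples
we replace rigidity by a numerical argument.

\begin{prop}\label{prop:numerical}
  Let $k\ge2$ be an integer, and $Y$ a simply connected compact K\"ahler
  surface with $\chi(\O_Y)=k+2$.  Suppose that $D,F\in H^2(Y;\ZZ)$
  satisfy
  \begin{equation}\label{eq:lattice}
    D^2=-2,\qquad D.F=2,\qquad F^2=0,\qquad K=kF,
  \end{equation}
  and that $L=D+\frac{21}{20}F$ is a K\"ahler class.  Then $(Y,L)$ is
  destabilised by a divisor, and $L$ contains no extremal metric.
\end{prop}
\begin{proof}
  Since $L$ is a rational K\"ahler class, $Y$ is projective and $L$ is
  ample.  Both $K$ and $L$ have type $(1,1)$, hence so do $F$ and $D$,
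  which are therefore classes of line bundles.

  The geometric genus of $Y$ is $k+1>0$.  There are no $(-1)$-curves,
  since such a curve has degree $-1$ against $K$, and $K$ is divisible by
  $k$.  So $K$ is nef, and thus $F$ is nef.  Now $(K-D).F=-2$, which
  gives $h^2(D)=h^0(K-D)=0$.  By Riemann-Roch,
  \[
    h^0(D)\ge\chi(\O_Y)+\tfrac12(D^2-K.D)=(k+2)-(k+1)=1.
  \]
  Let $Z$ be an effective divisor in the class $D$.  We need no
  information about its components, because
  \[
    L-\tfrac12Z=\tfrac12L+\tfrac{21}{40}F
  \]
  is the sum of an ample and a nef class, and so is ample.

  The intersection numbers are
  \[
    L.Z=\tfrac1{10},\qquad L^2=\tfrac{11}5,\qquad K.L=K.Z=2k,
    \qquad Z^2=-2.
  \]
  Substituting in \eqref{eq:surface},
  \[
    \mu(Y,L)=-\frac{10k}{11},\qquad
    \mu_{1/2}(\O_Z,L)=\frac{36-30k}{13}.
  \]
  Hence
  \[
    \mu_{1/2}(\O_Z,L)-\mu(Y,L)=\frac{396-200k}{143}<0,
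  \]
  so $Z$ destabilises and $L$ contains no cscK metric.

  To finish we check that $Y$ has no non-zero holomorphic vector field.
  Contracting such a field with a non-zero holomorphic two-form would
  give a non-zero holomorphic one-form, and this is impossible as
  $b_1(Y)=0$.
\end{proof}

\begin{thm}\label{thm:symplectic}
  For each $m\ge 4$ the simply connected elliptic surface $E(m)$ has an
  integral symplectic form which admits compatible K\"ahler metrics, but
  no compatible extremal K\"ahler metric.
\end{thm}
\begin{proof}
  Put $k=m-2$.  On the Hirzebruch surface $\FF_1$ let $\sigma$ be the
  section with $\sigma^2=-1$ and $f$ a fibre, so the canonical class is
  $-2\sigma-3f$.  Set $A=2\sigma+(k+3)f$, which is very ample, and let
  $\pi\colon W\to\FF_1$ be the double cover branched along a smooth
  irreducible curve in $|2A|$.  Write $D=\pi^*\sigma$ and $F=\pi^*f$.
  The formulae for a double cover give
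  \[
    K_W=\pi^*(K_{\FF_1}+A)=kF,\qquad
    \chi(\O_W)=2+\tfrac12A.(K_{\FF_1}+A)=k+2,
  \]
  and \eqref{eq:lattice} holds.  The ruling of $\FF_1$ induces a
  relatively minimal elliptic fibration $W\to\PP^1$.  It has no multiple
  fibres, because the branch curve contains no fibre of the ruling.  Thus
  $W$ is diffeomorphic to $E(m)$, and is simply connected
  \cite[Chapters 3 and 8]{GS}.

  The class $20\sigma+21f$ is ample and $\pi$ is finite, so there is a
  K\"ahler form $\omega$ on $W$ in the class $20D+21F$.  Consider any
  integrable complex structure compatible with $\omega$, and call the
  resulting surface $Y$.  The space of compatible almost complex
  structures is connected, so $Y$ has the same Chern classes as $W$, and
  by Noether's formula the same holomorphic Euler characteristic.
  Proposition \ref{prop:numerical} therefore applies to $Y$, and shows
  that its K\"ahler metric is not extremal.
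\end{proof}

\begin{rmk}
  The hypotheses of Proposition \ref{prop:numerical} are preserved in
  smooth polarised families.  Thus every smooth polarised deformation of
  $(W,20D+21F)$ is K-unstable, and so is neither asymptotically Chow nor
  asymptotically Hilbert semistable \cite{RT2}.  On the other hand $K_W$
  is semiample, so $W$ has cscK metrics in other K\"ahler classes
  \cite{JSS}.  The obstruction lies in the symplectic class, as it must
  in view of Shu's theorem.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Bel} F.~A. Belgun, Normal CR structures on compact 3-manifolds,
  \emph{Math. Z.} 238 (2001).

\bibitem{BHC} A. Borel and Harish-Chandra, Arithmetic subgroups of
  algebraic groups, \emph{Ann. of Math.} 75 (1962).

\bibitem{Boy} C.~P. Boyer, Contact structures of Sasaki type and their
  associated moduli, arXiv:1810.07639.

\bibitem{BG} C.~P. Boyer and K. Galicki, \emph{Sasakian geometry}, Oxford
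  University Press, 2008.

\bibitem{BGS1} C.~P. Boyer, K. Galicki and S.~R. Simanca, Canonical
  Sasakian metrics, \emph{Comm. Math. Phys.} 279 (2008).

\bibitem{BGS2} C.~P. Boyer, K. Galicki and S.~R. Simanca, The Sasaki cone
  and extremal Sasakian metrics, in \emph{Riemannian topology and
  geometric structures on manifolds}, Birkh\"auser, 2009;
  arXiv:0801.0217.

\bibitem{BHLT} C.~P. Boyer, H. Huang, E. Legendre and C.~W.
  T{\o}nnesen-Friedman, Existence and non-existence of constant scalar
  curvature and extremal Sasaki metrics, arXiv:2210.12203.

\bibitem{BvC} C.~P. Boyer and C. van Coevering, Relative K-stability and
  extremal Sasaki metrics, \emph{Math. Res. Lett.} 25 (2018);
  arXiv:1608.06184.

\bibitem{Bre} G.~E. Bredon, \emph{Introduction to compact transformation
  groups}, Academic Press, 1972.

\bibitem{CR} P.~E. Conner and F. Raymond, Actions of compact Lie groups on
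  aspherical manifolds, in \emph{Topology of manifolds}, Markham, 1970.

\bibitem{Don97} S.~K. Donaldson, Remarks on gauge theory, complex geometry
  and 4-manifold topology, in \emph{Fields Medallists' lectures}, World
  Scientific, 1997.

\bibitem{Don05} S.~K. Donaldson, Lower bounds on the Calabi functional,
  \emph{J. Differential Geom.} 70 (2005).

\bibitem{Gei} H. Geiges, Normal contact structures on 3-manifolds,
  \emph{T\^ohoku Math. J.} 49 (1997).

\bibitem{GS} R.~E. Gompf and A.~I. Stipsicz, \emph{4-manifolds and Kirby
  calculus}, Amer. Math. Soc., 1999.

\bibitem{JSS} W. Jian, Y. Shi and J. Song, A remark on constant scalar
  curvature K\"ahler metrics on minimal models, \emph{Proc. Amer. Math.
  Soc.} 147 (2019).

\bibitem{LS} C. LeBrun and S.~R. Simanca, Extremal K\"ahler metrics and
  complex deformation theory, \emph{Geom. Funct. Anal.} 4 (1994).

\bibitem{LR} K.~B. Lee and F. Raymond, \emph{Seifert fiberings}, Amer.
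  Math. Soc., 2010.

\bibitem{Mos} G.~D. Mostow, \emph{Strong rigidity of locally symmetric
  spaces}, Princeton University Press, 1973.

\bibitem{PR} D. Panov and J. Ross, Slope stability and exceptional
  divisors of high genus, \emph{Math. Ann.} 343 (2009); arXiv:0710.4078.

\bibitem{Ross} J. Ross, Unstable products of smooth curves,
  \emph{Invent. Math.} 165 (2006).

\bibitem{RT1} J. Ross and R.~P. Thomas, An obstruction to the existence of
  constant scalar curvature K\"ahler metrics, \emph{J. Differential
  Geom.} 72 (2006).

\bibitem{RT2} J. Ross and R.~P. Thomas, A study of the Hilbert-Mumford
  criterion for the stability of projective varieties, \emph{J. Algebraic
  Geom.} 16 (2007).

\bibitem{Shu} Y. Shu, Compact complex surfaces and constant scalar
  curvature K\"ahler metrics, \emph{Geom. Dedicata} 138 (2009);
  arXiv:math/0612013.

\bibitem{Siu} Y.-T. Siu, The complex-analyticity of harmonic maps and the
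  strong rigidity of compact K\"ahler manifolds, \emph{Ann. of Math.} 112
  (1980).

\end{thebibliography}

\end{document}
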